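\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\sbar}{\bar{\sigma}}

\begin{document}

\title{On the Mean Distance of Pearson's Random Walk after Five and Six Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean distance from the origin of a planar walk with $n$ unit steps in uniformly random directions was evaluated for $n=3$ by Borwein, Nuyens, Straub, and Wan, and for $n=4$ by Borwein, Straub, and Wan. We evaluate it for $n=5$ and $n=6$. The five-step mean is an explicit bilinear form in hypergeometric values at $1$. This follows from a product formula of Clausen type for $\int_0^\infty J_\nu(t)^5\,dt$, valid for every order $\nu$ with $\re\nu>-1/5$, whose proof gives all odd moments of the five-step walk. The six-step mean is expressed through an integral of a weight six modular form from a CM point to a cusp, and hence as an exponentially convergent series.
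\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many constants that arise in probability and physics are periods, and a basic problem is to identify them with values of hypergeometric functions or integrals of modular forms. A classical source of such constants is the random walk of Pearson \cite{Pearson}, in which one takes $n$ steps of length one in the plane, in independent and uniformly distributed directions. The moments of the final distance from the origin are
\begin{equation*}
W_n(s):=\int_{[0,1]^n}\left|e^{2\pi i x_1}+\cdots+e^{2\pi i x_n}\right|^{s}\,dx_1\cdots dx_n .
\end{equation*}
The even moments are integers. The odd moments, beginning with the mean distance $W_n(1)$, are much harder to determine.

It is elementary that $W_2(1)=4/\pi$. Borwein, Nuyens, Straub, and Wan \cite{BNSW} proved that
\begin{equation*}
W_3(1)=\frac{3}{16}\,\frac{2^{1/3}}{\pi^4}\,\G\left(\tfrac13\right)^6+\frac{27}{4}\,\frac{2^{2/3}}{\pi^4}\,\G\left(\tfrac23\right)^6,
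\end{equation*}
and Borwein, Straub, and Wan \cite{BSW} evaluated $W_4(\pm1)$ by means of a Meijer function $G_{4,4}$ at $1$, the Barnes integral counterpart of a ${}_4F_3(1)$ series. Much has since been learned about longer walks \cite{BSV,BSWZ}, and about the related moments of five and six Bessel functions against odd powers of the variable \cite{BBBG,Laporta,Zhou}. The odd moments of the walk correspond instead to even powers of the variable. To our knowledge, the literature contains only numerical values of $W_n(1)$ for $n\geq5$, such as $W_5(1)\approx2.00816$ and $W_6(1)\approx2.19386$ \cite{BNSW}.

This article evaluates these two constants. The hypergeometric functions needed for five steps are as follows. For $c\in\{1/6,5/6\}$ put
\begin{equation}\label{eq:Ydef}
Y_c(x):=\frac{1}{2\pi i}\int_{-i\infty}^{i\infty}
\frac{\G(s+\frac15)\G(s+c-\frac3{10})\G(s+x+\frac12)\,\G(-s)\G(\frac15-s)\G(\frac25-s)}{\G(s+c+\frac12)\,\G(x+\frac12-s)}\,ds,
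\end{equation}
where the contour has the poles of the first three factors on its left and the poles of the next three on its right. In Meijer's notation,
\begin{equation*}
Y_c(x)=G^{3,3}_{4,4}\left(1\,\middle|\,\begin{matrix}\frac45,\ \frac{13}{10}-c,\ \frac12-x,\ \frac12+x\\[2pt] 0,\ \frac15,\ \frac25,\ \frac12-c\end{matrix}\right).
\end{equation*}
We normalize by setting
\begin{equation}\label{eq:Fdef}
F_c(x):=\frac{\G(\frac45)\G(c+\frac1{10})\G(c+\frac3{10})}{\G(\frac15)\G(\frac25)^2\G(\frac35)\G(c-\frac1{10})\G(c-\frac3{10})}\;Y_c(x).
\end{equation}
The first main result is the following.

\begin{theorem}\label{thm:five}
Let $\lambda_k=F_{1/6}(k)$, $\mu_k=F_{5/6}(k)$, and
$$C=\frac{2^{2/5}\,\G(\frac15)\G(\frac35)}{5\,\G(\frac45)^6}.$$
Then $W_5(-1)=C\lambda_0\mu_0$, and the mean distance after five steps is
\begin{equation*}
W_5(1)=C\left[\frac32\,\lambda_0\mu_0+\frac{45}{8}\,(5\lambda_0-3\lambda_1)(3\mu_1-\mu_0)\right].
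\end{equation*}
\end{theorem}

The same four values determine the higher odd moments.

\begin{corollary}\label{cor:odd}
Put $m_0=\lambda_0\mu_0$, $m_1=\lambda_1\mu_0+5\lambda_0\mu_1$, and $m_2=5\lambda_1\mu_1$. For every integer $k\geq0$, the moment $W_5(2k-1)$ is an effectively computable $\Q$-linear combination of $Cm_0$, $Cm_1$, and $Cm_2$. For example,
$$W_5(3)=\frac{C}{8}\left(1215\,m_1-1947\,m_0-731\,m_2\right).$$
\end{corollary}

Now $W_5(-1)=\int_0^\infty J_0(t)^5\,dt$, where $J_\nu$ is the Bessel function of order $\nu$. The idea of the proof is to let the order vary. The factorization of $W_5(-1)$ in Theorem \ref{thm:five} then turns out to hold identically in $\nu$.

\begin{theorem}\label{thm:product}
Let $\re\nu>-1/5$ and $x=\nu/2$. Then
\begin{equation*}
\int_0^\infty J_\nu(t)^5\,dt=\frac{\G(\frac35)}{5\,\G(\frac15)\G(\frac45)^4}\cdot\frac{\G(x+\frac1{10})\G(x+\frac3{10})}{\G(x+\frac7{10})\G(x+\frac9{10})}\cdot F_{1/6}(x)\,F_{5/6}(x).
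\end{equation*}
\end{theorem}

\begin{remark}
A quadratic structure at $\nu=0$ was anticipated on arithmetic grounds. Evans conjectured, and Lim, Tu, and Yu proved, that the corresponding twisted fifth moment of Kloosterman sums is governed by a newform $f$ of weight three and level $60$. See the account by Matuzas \cite{Matuzas}, who conjectures a formula for $\int_0^\infty K_0(t)^5\,dt$ that is quadratic in $L(f,2)$. Our proof does not use $f$, and we do not address that conjecture.
\end{remark}

For six steps the answer is modular. Let $q=e^{2\pi i\tau}$, let $\eta$ be the Dedekind eta function, and consider the eta-quotients
\begin{equation}\label{eq:Tdef}
w(\tau):=\left(\frac{\eta(\tau)\eta(6\tau)}{\eta(2\tau)\eta(3\tau)}\right)^{6},\qquad T:=w^2,\qquad \mathcal{A}(\tau):=\frac{\eta(2\tau)^7\eta(3\tau)^7}{\eta(\tau)^5\eta(6\tau)^5}.
\end{equation}
From these we build two forms of weight six, the second of which has a pole at the cusp $i\infty$:
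\begin{equation}\label{eq:gdef}
g:=w\,(1-T)\,\mathcal{A}^2\,\frac{q}{T}\frac{dT}{dq}=\sum_{\substack{n\geq1\\ n\text{ odd}}}a_nq^{n/2},
\qquad
\left(26-5T-\frac5T\right)g=\sum_{\substack{n\geq-1\\ n\text{ odd}}}b_nq^{n/2}.
\end{equation}
Their first coefficients are listed below.
$$
\begin{array}{|c||c|c|c|c|c|}
\hline
n&-1&1&3&5&7\\ \hline
a_n&0&1&-9&-34&-240\\ \hline
b_n&-5&11&81&4151&29870\\ \hline
\end{array}
$$

\begin{theorem}\label{thm:six}
Let $\Psi(r)=(3+3r-r^2-2r^3)\,r^{-5}e^{-r}$. Then
\begin{equation*}
W_6(-1)=6\int_{1/\sqrt6}^{\infty}(6v^2-1)(2v^2-3)\,g(iv)\,dv=\frac{16}{\sqrt6}\sum_{\substack{n\geq1\\ n\text{ \rm odd}}}a_n\Psi\left(\frac{\pi n}{\sqrt6}\right),
\end{equation*}
and the mean distance after six steps is
\begin{equation*}
W_6(1)=\frac{8}{3\sqrt6}\sum_{\substack{n\geq-1\\ n\text{ \rm odd}}}b_n\Psi\left(\frac{\pi n}{\sqrt6}\right)-\frac{240}{\pi^3}.
\end{equation*}
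\end{theorem}

\begin{remark}
The sums in Theorem \ref{thm:six} are Eichler integrals based at the CM point $i/\sqrt6$. We do not claim that they reduce to complete $L$-values. The proof follows a strategy that Zhou \cite{Zhou} used for other Bessel moments: rotate the contour, split the Bessel factors into two groups, and substitute a Hauptmodul.
\end{remark}

The paper is organized as follows. Section \ref{sec:moments} recalls the expression of the odd moments as Bessel integrals. In Section \ref{sec:recurrence} we show that integrals of five Bessel functions obey, in the order $\nu$, the symmetric square of a second order recurrence. That recurrence is solved in Section \ref{sec:solutions}, and the results for five steps are deduced in Section \ref{sec:proofs}. Finally, Section \ref{sec:six} treats six steps.

\section{Odd Moments and Bessel Integrals}\label{sec:moments}

We use the standard properties of the Bessel functions $J_\nu,H^{(1)}_\nu,H_\nu^{(2)},I_\nu,K_\nu$ found in \cite{Watson}.

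Some of our integrals diverge, and we take their finite parts in the following sense. Suppose that, near each endpoint where the integral diverges, a primitive of the integrand is a constant plus an asymptotic series of one of two kinds. The first kind has terms $t^{2k+1}\log^jt$ with $k\in\Z$. The second kind occurs only at infinity and has terms $t^\alpha e^{ikt}$ with $k\neq0$. The finite part, written $\fp\int$, is obtained by discarding these series. It is linear and agrees with the integral when the integral converges. If $f$ has an expansion at $0$ in terms $t^{2k}\log^jt$ and is $O(t^{-2})$ at infinity, then $\fp\int_0^\infty f\,dt$ is the value at $s=0$ of the meromorphic continuation of $\int_0^1t^sf\,dt+\int_1^\infty t^sf\,dt$.

The next lemma is a form of a well-known representation \cite{BSW,BSWZ}. We include the short proof.

\begin{lemma}\label{lem:moments}
For $n\geq3$ and $k\geq0$,
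$$W_n(2k-1)=(-1)^k\,\big((2k-1)!!\big)^2\ \fp\int_0^\infty t^{-2k}J_0(t)^n\,dt .$$
\end{lemma}

\begin{proof}
If $R$ is the distance after $n$ steps, then $J_0(t)^n$ is the expectation of $J_0(Rt)$. For $k=0$, take expectations in $\int_0^\infty e^{-\varepsilon t}J_0(Rt)\,dt=(R^2+\varepsilon^2)^{-1/2}$ and let $\varepsilon\to0$. For $k\geq1$, the finite part is the absolutely convergent integral obtained by subtracting the Taylor polynomial of degree $2k-2$ from the Bessel factor. The Mellin transform of $J_0$ gives
$$\fp\int_0^\infty t^{-2k}J_0(Rt)\,dt=\frac{\G(\frac12-k)}{4^k\,\G(\frac12+k)}R^{2k-1}=\frac{(-1)^kR^{2k-1}}{((2k-1)!!)^2},$$
and Fubini's theorem completes the proof.
\end{proof}

\section{Integrals of Five Bessel Functions}\label{sec:recurrence}

Consider the functions
\begin{equation*}
A(\nu):=\int_0^\infty J_\nu(t)^5\,dt,\qquad B(\nu):=\int_0^\infty t\,J_\nu(t)^5\,dt,\qquad Z(\nu):=\int_0^\infty J_\nu(t)^5\,\frac{dt}{t}.
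\end{equation*}
They are holomorphic for $\re\nu>-1/5$, $\re\nu>-2/5$, and $\re\nu>0$, respectively. We need a recurrence that connects them and a bound for their growth.

\subsection{The Recurrence in the Order}
Define the polynomials
$$\sigma(\nu):=(5\nu+1)(5\nu+3)(3\nu+1),\qquad \sbar(\nu):=-\sigma(-\nu)=(5\nu-1)(5\nu-3)(3\nu-1).$$
Throughout, we write $\kappa=\nu+1$. Put
\begin{equation}\label{eq:DEdef}
D(\nu):=\frac{64}{3}B(\kappa),\qquad E(\nu):=10\kappa\left(\kappa^2Z(\kappa)+3B(\kappa)\right)-\frac12D(\nu),
\end{equation}
and $\bar E(\nu):=E(\nu-2)+D(\nu-2)$.

\begin{proposition}\label{prop:rec}
For $\re\nu>3$ we have
\begin{align}
\sbar(\nu)A(\nu)&=\sigma(\nu-2)A(\nu-2)+2E(\nu-2)+D(\nu-2),\label{eq:rec1}\\
E(\nu)&=\bar E(\nu)+32\nu A(\nu),\label{eq:rec2}\\
\sigma(\nu)D(\nu)&=\sbar(\nu)D(\nu-2)+32\nu\left(E(\nu)+\bar E(\nu)\right).\label{eq:rec3}
\end{align}
\end{proposition}

\begin{proof}
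Call $(u,v)$ a pair with parameter $\nu$ if
$$u'=\frac{\nu}{t}u-v,\qquad v'=u-\frac{\nu+1}{t}v .$$
Then $(J_\nu,J_{\nu+1})$ is a pair with parameter $\nu$, and $(J_\nu,-J_{\nu-1})$ is a pair with parameter $-\nu$. Take a pair of one of these two shapes whose orders have real part greater than $1$, denote its parameter by $\nu$, and set
$$[j,m]:=\fp\int_0^\infty t^mu^{5-j}v^j\,dt .$$
A product of five Bessel functions has only odd frequencies at infinity. So for $m\geq-1$ the finite part of the integral of $(t^mu^{5-j}v^j)'$ is zero, which says that
\begin{equation}\label{eq:ibp}
\big(m-j+(5-2j)\nu\big)\,[j,m-1]=(5-j)\,[j+1,m]-j\,[j-1,m].
\end{equation}
We use the following twelve instances:
\begin{align*}
(5\nu-1)[0,-2]&=5[1,-1], & (3\nu+1)[1,1]&=4[2,2]-[0,2],\\
(3\nu-1)[1,-1]&=4[2,0]-[0,0], & \kappa[3,1]&=3[2,2]-2[4,2],\\
(5\nu+1)[0,0]&=5[1,1], & (5\nu+3)[5,1]&=5[4,2],\\
(\nu-1)[2,0]&=3[3,1]-2[1,1], & (5\nu+3)[0,2]&=5[1,3],\\
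\kappa[5,-1]&=[4,0], & \kappa[2,2]&=3[3,3]-2[1,3],\\
3\kappa[4,0]&=4[3,1]-[5,1], & (3\nu+1)[4,2]&=4[3,3]-[5,3].
\end{align*}
The left column gives two expressions for $[3,1]$:
\begin{equation}\label{eq:link}
\begin{split}
60[3,1]&=(\nu-1)(3\nu-1)(5\nu-1)[0,-2]+(45\nu+3)[0,0]\\
&=15[5,1]+45\kappa^2[5,-1].
\end{split}
\end{equation}
Inserting the first expression in the first three relations of the right column yields
\begin{equation}\label{eq:02}
45[0,2]=(15\nu^2-8\nu+1)(\nu^2-1)[0,-2]-6(15\nu^2+4\nu+1)[0,0]+24(5\nu+3)[5,1].
\end{equation}
The second expression gives $60[2,2]=15\kappa^3[5,-1]+(45\kappa-16)[5,1]$, and the right column then yields
\begin{equation}\label{eq:53}
225[5,3]=15\kappa^3(45\kappa-16)[5,-1]+(1350\kappa^2-720\kappa+76)[5,1]-24\sigma(\nu)[0,0].
\end{equation}

Now apply \eqref{eq:53} to $(J_\nu,J_{\nu+1})$ and to $(J_{\nu+2},-J_{\nu+1})$. The second pair has parameter $-\nu-2$, so $\kappa$ and each $[5,m]$ change sign. Adding the two identities gives
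$$\sbar(\nu+2)A(\nu+2)-\sigma(\nu)A(\nu)=20\kappa\left(\kappa^2Z(\kappa)+3B(\kappa)\right)$$
for $\re\nu>1$. This is \eqref{eq:rec1} with $\nu+2$ in place of $\nu$.

For the other two identities, abbreviate
$$A=A(\nu),\qquad P=(\nu^2-1)\int_0^\infty t^{-2}J_\nu(t)^5\,dt,\qquad B_\pm=(5\nu\pm3)B(\nu\pm1).$$
Applying \eqref{eq:02} to $(J_\nu,J_{\nu+1})$ and to $(J_\nu,-J_{\nu-1})$ and subtracting, we find
\begin{equation}\label{eq:Bdiff}
B_+-B_-=\tfrac23\nu\,(3A+P).
\end{equation}
For the same two pairs, \eqref{eq:link} eliminates $Z(\nu\pm1)$ from the definitions of $E$ and $\bar E$:
\begin{equation}\label{eq:Eforms}
\begin{split}
E(\nu)&=\tfrac29(15\nu^2-8\nu+1)P+\tfrac23(15\nu^2+16\nu+1)A+\tfrac{16}{3}B_+,\\
\bar E(\nu)&=\tfrac29(15\nu^2+8\nu+1)P+\tfrac23(15\nu^2-16\nu+1)A+\tfrac{16}{3}B_-.
\end{split}
\end{equation}
By \eqref{eq:Bdiff} their difference is $32\nu A$, which is \eqref{eq:rec2}. Finally, \eqref{eq:Bdiff} gives
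\begin{align*}
\sigma(\nu)D(\nu)-\sbar(\nu)D(\nu-2)&=\tfrac{64}{3}\left[(15\nu^2+1)(B_+-B_-)+8\nu(B_++B_-)\right]\\
&=32\nu\left[\tfrac49(15\nu^2+1)(3A+P)+\tfrac{16}{3}(B_++B_-)\right].
\end{align*}
The last bracket is $E(\nu)+\bar E(\nu)$ by \eqref{eq:Eforms}, and \eqref{eq:rec3} follows.
\end{proof}

\subsection{The Symmetric Square}\label{subsec:sym}
From now until the end of Section \ref{sec:proofs}, the variables $x$ and $\nu$ are related by $\nu=2x$. Write $\Delta y(x)=y(x+1)-y(x)$ and $\nabla y(x)=y(x)-y(x-1)$, and consider the equation
\begin{equation}\label{eq:wilson}
\sigma(\nu)\,\Delta y(x)-\sbar(\nu)\,\nabla y(x)=32\nu\,y(x).
\end{equation}
In terms of the column vector $\mathbf{y}=(y,\Delta y)^{\mathsf T}$, it reads $\mathbf y(x)=M(x)\mathbf y(x-1)$, where
$$M(x)=\begin{pmatrix}1&0\\ 32\nu/\sigma(\nu)&\sbar(\nu)/\sigma(\nu)\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
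Next define
\begin{equation*}
h(x):=\frac{\G(x+\frac1{10})\G(x+\frac3{10})\G(x+\frac16)}{\G(x+\frac9{10})\G(x+\frac7{10})\G(x+\frac56)},\qquad
S(x):=\frac{1}{\sigma(\nu)h(x)}\begin{pmatrix}\sigma(\nu)A(\nu)&E(\nu)\\E(\nu)&D(\nu)\end{pmatrix},
\end{equation*}
and note that
\begin{equation}\label{eq:hrec}
\sigma(\nu-2)h(x-1)=\sbar(\nu)h(x).
\end{equation}

\begin{corollary}\label{cor:sym}
For $\re x>3/2$ we have $S(x)=M(x)S(x-1)M(x)^{\mathsf T}$.
\end{corollary}

\begin{proof}
By \eqref{eq:rec1} and \eqref{eq:hrec}, the right factor of $M(x)$ transforms $S(x-1)$ into
$$\frac{1}{\sbar(\nu)h(x)}\begin{pmatrix}\sbar(\nu)A(\nu)&\bar E(\nu)\\ \bar E(\nu)&D(\nu-2)\end{pmatrix}.$$
By \eqref{eq:rec2} and \eqref{eq:rec3}, the left factor transforms this matrix into $S(x)$.
\end{proof}

\begin{remark}
Equation \eqref{eq:wilson} is the difference equation of the Wilson polynomials \cite{Wilson} with parameters $\frac1{10},\frac3{10},\frac16,\frac12$, taken at the non-integral degree $2/15$.
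\end{remark}

\subsection{Growth in Vertical Strips}
A recurrence determines its solutions only up to periodic factors. These will be controlled by the following notion. We call a function \emph{moderate} if it is holomorphic in a right half-plane and has at most polynomial growth in each closed vertical strip of finite width in that half-plane. A moderate function of period $1$ is constant, as its Fourier expansion shows.

Although $J_\nu(t)$ grows exponentially with $|\im\nu|$ for real $t$, this growth cancels in our integrals.

\begin{lemma}\label{lem:growth}
The functions $A$, $B$, and $Z$ are moderate.
\end{lemma}

\begin{proof}
Let $m\in\{-1,0,1\}$ and $\nu=a+ib$, with $a$ in a compact subset of $[1,\infty)$. By continuity and complex conjugation we may assume that $b\geq1$. Write $X\prec Y$ if $|X|$ is at most $Y$ times a polynomial in $b$. With $J=J_\nu$, the identity $2J=H^{(1)}_\nu+H^{(2)}_\nu$ gives
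$$J^5=\Phi\big(H_\nu^{(1)}\big)+\Phi\big(H_\nu^{(2)}\big),\qquad \Phi(H):=\frac{6H^5-30H^3(HJ)+40H(HJ)^2}{32}.$$
For fixed $\nu$ and large $|t|$, the first summand is $O(|t|^{-5/2})$ in the first quadrant, and the second is $O(|t|^{-5/2})$ in the fourth. Hence
$$\int_0^\infty t^mJ^5\,dt=\int_0^{i}t^mJ^5\,dt+\int_i^{i\infty}t^m\Phi\big(H_\nu^{(1)}\big)\,dt+\left(\int_{i}^{-i}+\int_{-i}^{-i\infty}\right)t^m\Phi\big(H_\nu^{(2)}\big)\,dt,$$
where the path from $i$ to $-i$ is the right half of the unit circle.

Let $t=re^{i\phi}$ with $r\leq1$ and $|\phi|\leq\pi/2$. The power series and Stirling's formula give $J_{\pm\nu}(t)\prec r^{\pm a}e^{(\pi/2\mp\phi)b}$. So the first integral is $\prec1$. On the half circle,
$$H^{(2)}_\nu=\frac{e^{i\pi\nu}J_\nu-J_{-\nu}}{i\sin\pi\nu}\prec e^{(\phi-\pi/2)b}.$$
Thus $H_\nu^{(2)}\prec1$ and $H_\nu^{(2)}J\prec1$ there, and the third integral is $\prec1$.

On the two rays put $t=\pm iu$ with $u\geq1$. The relevant Hankel function $H$ satisfies
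$$|H|\leq\tfrac2\pi e^{\pi b/2}|K_\nu(u)|,\qquad |HJ|=\tfrac2\pi|I_\nu(u)K_\nu(u)|.$$
The classical formula $I_\nu(u)K_\nu(u)=\int_0^\infty J_0(2u\sinh v)e^{-2\nu v}\,dv$ \cite[Section 7.14]{Erdelyi} shows that $|I_\nu K_\nu|\leq1/(2a)$. Moving the contour in $K_\nu(u)=\frac12\int_{\R}e^{-u\cosh v+\nu v}\,dv$ to the line $\im v=\pi/2-1/b$ shows that
$$|K_\nu(u)|\leq e^{1-\pi b/2}K_a\big(u\sin(1/b)\big).$$
Since $K_a$ grows like a power at $0$ and decays exponentially at infinity, the two remaining integrals are $\prec1$.
\end{proof}

\section{The Hypergeometric Solutions}\label{sec:solutions}

We now solve \eqref{eq:wilson}. Write the integrand of \eqref{eq:Ydef} as $\gamma_c(s)\varphi_s(x)$, where
$$\gamma_c(s)=\frac{\G(s+\frac15)\G(s+c-\frac3{10})\G(-s)\G(\frac15-s)\G(\frac25-s)}{\G(s+c+\frac12)},\qquad \varphi_s(x)=\frac{\G(x+\frac12+s)}{\G(x+\frac12-s)}.$$
In vertical strips and up to polynomial factors, $\gamma_c(s)$ is bounded by $e^{-2\pi|\im s|}$ and $\varphi_s(x)$ by $e^{\pi|\im s|}$. Therefore $Y_c$ is moderate. It is meromorphic in the whole plane, and holomorphic wherever the contour is not pinched, that is, outside $\{-\frac12,-\frac7{10},-\frac9{10}\}-\Z_{\geq0}$.

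\begin{lemma}\label{lem:barnes}
We have $F_c(-1/10)=1$.
\end{lemma}

\begin{proof}
Barnes' second lemma \cite[Theorem 2.4.3]{AAR} states that, if $\epsilon=\alpha_1+\alpha_2+\alpha_3+\delta$, then
$$\frac1{2\pi i}\int\frac{\G(\alpha_1+s)\G(\alpha_2+s)\G(\alpha_3+s)\G(\delta-s)\G(-s)}{\G(\epsilon+s)}\,ds=\prod_{j=1}^3\frac{\G(\alpha_j)\G(\alpha_j+\delta)}{\G(\epsilon-\alpha_j)} .$$
At $x=-1/10$ the factor $\G(\frac25-s)$ cancels in \eqref{eq:Ydef}. Now take $(\alpha_1,\alpha_2,\alpha_3,\delta)=(\frac15,\frac25,c-\frac3{10},\frac15)$ and compare with \eqref{eq:Fdef}.
\end{proof}

\begin{proposition}\label{prop:solutions}
The functions
$$y_1(x):=Y_{1/6}(x),\qquad y_2(x):=\frac{\G(x+\frac56)}{\G(x+\frac16)}\,Y_{5/6}(x)$$
are moderate solutions of \eqref{eq:wilson}. Moreover,
\begin{equation}\label{eq:casoratian}
\sigma(\nu)h(x)\big(y_1(x)y_2(x+1)-y_1(x+1)y_2(x)\big)
\end{equation}
is a nonzero constant.
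\end{proposition}

\begin{proof}
Both functions are moderate by the discussion above. Let $p_c^\pm(x)=(x\pm\frac1{10})(x\pm\frac3{10})(x\pm c)$ and
$$L_c:=p_c^+\Delta-p_c^-\nabla+\tfrac45\left(c-\tfrac3{10}\right)x .$$
Equation \eqref{eq:wilson} is $600L_{1/6}\,y=0$. Further, $L_{1/6}(\varphi_{1/3}Y)=\varphi_{1/3}L_{5/6}Y$ for every $Y$. Indeed, $p_{1/6}^\pm(x)\varphi_{1/3}(x\pm1)=p^\pm_{5/6}(x)\varphi_{1/3}(x)$, and the coefficient of the unshifted term in $L_c$ does not depend on $c$. Since $y_2=\varphi_{1/3}Y_{5/6}$, it suffices to show that $L_cY_c=0$.

With $r=s-\frac12$ we have
$$\Delta\varphi_s=2s(x+r)\varphi_{s-1},\qquad\nabla\varphi_s=2s(x-r)\varphi_{s-1},\qquad\varphi_s=(x^2-r^2)\varphi_{s-1},$$
and
$$p_c^+(x)(x+r)-p_c^-(x)(x-r)=2x\left[\left(s+c-\tfrac1{10}\right)(x^2-r^2)+p_c^+(r)\right].$$
It follows that
$$\frac{L_c\varphi_s}{4x}=\left(s+\tfrac15\right)\left(s+c-\tfrac3{10}\right)\varphi_s+s\left(s-\tfrac15\right)\left(s-\tfrac25\right)\left(s+c-\tfrac12\right)\varphi_{s-1}.$$
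After multiplication by $\gamma_c(s)$ the right side becomes $R(s)-R(s-1)$, where
$$R(s)=\left(s+\tfrac15\right)\left(s+c-\tfrac3{10}\right)\gamma_c(s)\varphi_s(x).$$
For large $\re x$, both the contour and its translate by $-1$ separate the decreasing sequences of poles of $R$ from the increasing ones. So $R(s)-R(s-1)$ integrates to zero, and $L_cY_c=0$.

Since $\det M(x)=\sbar(\nu)/\sigma(\nu)$, equation \eqref{eq:hrec} shows that \eqref{eq:casoratian} has period $1$. It is moderate, hence constant. To see that it is not zero, let $x\to+\infty$ and move the contour in \eqref{eq:Ydef} to $\re s=-3/5$, where $\varphi_s(x)=O(x^{-6/5})$ uniformly. We cross the poles $s=-\frac15$ and $s=\frac3{10}-c$. As $\varphi_s(x)=x^{2s}(1+O(x^{-2}))$ for fixed $s$, we obtain
$$y_j(x)=\alpha_jx^{4/15}+\beta_jx^{-2/5}+O(x^{-8/15}),$$
where
\begin{align*}
\alpha_1&=\frac{\G(\frac13)\G(-\frac2{15})\G(\frac1{15})\G(\frac4{15})}{\G(\frac45)}<0,&
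\beta_1&=\frac{\G(-\frac13)\G(\frac15)\G(\frac25)\G(\frac35)}{\G(\frac7{15})}<0,\\
\alpha_2&=\frac{\G(\frac13)\G(\frac15)\G(\frac25)\G(\frac35)}{\G(\frac{17}{15})}>0,&
\beta_2&=\frac{\G(-\frac13)\G(\frac8{15})\G(\frac{11}{15})\G(\frac{14}{15})}{\G(\frac45)}<0 .
\end{align*}
These signs show that $y_1$ and $y_2$ are not proportional on the large integers, so \eqref{eq:casoratian} is not zero.
\end{proof}

\section{The Proofs of Theorems \ref{thm:five} and \ref{thm:product}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $N(x)$ be the matrix with columns $\mathbf y_j=(y_j,\Delta y_j)^{\mathsf T}$ for $j=1,2$. The functions $h$ and $1/h$ are moderate. Hence the entries of $N^{-1}$ are moderate by Proposition \ref{prop:solutions}, and those of $S$ are moderate by Lemma \ref{lem:growth}. By Corollary \ref{cor:sym}, the symmetric matrix $N^{-1}S\,(N^{-1})^{\mathsf T}$ has period $1$, so it is constant. Thus there are constants $k_1,k_2,k_3$ such that
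\begin{equation}\label{eq:Sform}
S=k_1\,\mathbf y_1\mathbf y_1^{\mathsf T}+\frac{k_2}{2}\left(\mathbf y_1\mathbf y_2^{\mathsf T}+\mathbf y_2\mathbf y_1^{\mathsf T}\right)+k_3\,\mathbf y_2\mathbf y_2^{\mathsf T}.
\end{equation}
In particular,
\begin{equation}\label{eq:Aform}
A(2x)=h(x)\left(k_1y_1(x)^2+k_2y_1(x)y_2(x)+k_3y_2(x)^2\right).
\end{equation}

The constants are determined by the poles of $A$. The integral of $J_\nu^5$ over $[1,\infty)$ is entire in $\nu$, and the integral over $[0,1]$ can be computed term by term from the power series. So $A$ continues meromorphically to the plane, with poles only where $5\nu+1\in-2\Z_{\geq0}$, and \eqref{eq:Aform} holds for all $x$. Note that $A(2x)$, $Y_{1/6}(x)$, and $Y_{5/6}(x)$ are regular at all points of $\pm\frac16+\Z$.

At $x=-1/6$ the function $h$ has a simple pole, $\sigma h$ is regular, and $y_2$ vanishes. Since \eqref{eq:casoratian} is nonzero, $y_1(-1/6)\neq0$. The regularity of \eqref{eq:Aform} now forces $k_1=0$.

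At $x=-5/6$ the function $h$ has a simple zero. Since \eqref{eq:casoratian} is nonzero, $y_2$ must have a pole there, and this pole is simple. Then $hy_2^2$ has a pole while $hy_1y_2$ does not, which forces $k_3=0$.

We have shown that
$$A(2x)=k\,\frac{\G(x+\frac1{10})\G(x+\frac3{10})}{\G(x+\frac7{10})\G(x+\frac9{10})}\,F_{1/6}(x)F_{5/6}(x)$$
for some constant $k$. The first term of the power series contributes $2^{-5\nu}\G(1+\nu)^{-5}/(5\nu+1)$ to $A(\nu)$, so the left side has residue $1/(5\G(\frac45)^5)$ at $x=-1/10$. By Lemma \ref{lem:barnes}, the right side has residue $k\,\G(\frac15)/(\G(\frac35)\G(\frac45))$. This gives the stated value of $k$.
\end{proof}

\begin{remark}
The lower right entry of \eqref{eq:Sform} shows that the companion integral also factors:
$$\int_0^\infty t\,J_{\nu+1}(t)^5\,dt=\frac{3k_2}{64}\,\sigma(\nu)h(x)\,\Delta y_1(x)\,\Delta y_2(x).$$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:five} and Corollary \ref{cor:odd}]
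The duplication formula gives
$$\frac{\G(\frac1{10})\G(\frac3{10})}{\G(\frac7{10})\G(\frac9{10})}=2^{2/5}\,\frac{\G(\frac15)^2}{\G(\frac45)^2},$$
so $W_5(-1)=A(0)=Cm_0$ by Lemma \ref{lem:moments} and Theorem \ref{thm:product}. Next evaluate \eqref{eq:Sform} at $x=0$. We have $k_1=k_3=0$ and $\sigma(0)=3$, and the gamma quotient in $y_2$ is multiplied by $5$ when $x$ passes from $0$ to $1$. Therefore
\begin{equation}\label{eq:atzero}
A(0)=Cm_0,\qquad E(0)=\tfrac32C(m_1-2m_0),\qquad D(0)=3C(m_2-m_1+m_0).
\end{equation}

Now consider the pair $(J_0,J_1)$, and take finite parts at both endpoints. If $j+m$ is odd, then $t^mJ_0^{5-j}J_1^j$ is an odd function of $t$. So \eqref{eq:ibp} holds with $\nu=0$ for all integers $m$ with $j+m$ odd, and in particular \eqref{eq:link} holds. Together with Lemma \ref{lem:moments} and \eqref{eq:DEdef}, it gives
$$W_5(1)=-[0,-2]=45Z(1)+15B(1)-3A(0)=\tfrac92E(0)-\tfrac{27}{8}D(0)-3A(0).$$
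By \eqref{eq:atzero} this equals $\frac C8(135m_1-213m_0-81m_2)$, which is the formula in Theorem \ref{thm:five}.

For $m\leq0$ and $j+m$ odd, the coefficient $m-j$ in \eqref{eq:ibp} is not zero. Hence repeated use of \eqref{eq:ibp} writes every $[0,-2k]$ as a rational combination of
$$[0,0]=A(0),\qquad[2,0]=\tfrac14A(0)-\tfrac1{20}W_5(1),\qquad[4,0]=Z(1)=\tfrac1{10}E(0)-\tfrac{29}{320}D(0).$$
With \eqref{eq:atzero} and Lemma \ref{lem:moments}, this proves the corollary. For $k=2$ the result is $W_5(3)=9[0,-4]=\frac{26}{3}W_5(1)+\frac{40}{3}Z(1)-5A(0)$, which gives the stated example.
\end{proof}

\begin{example}
Numerically, $C\approx0.72452$ and
$$\lambda_0\approx1.1369,\qquad\lambda_1\approx1.8093,\qquad\mu_0\approx0.9149,\qquad\mu_1\approx0.5846 .$$
Our formulas give $W_5(-1)\approx0.7536$, $W_5(1)\approx2.0082$, and $W_5(3)\approx14.290$. The last two values agree with those found by numerical integration in \cite{BNSW}.
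\end{example}

\section{The Six-Step Walk}\label{sec:six}

In this section we write $I=I_0$ and $K=K_0$, and $x$ denotes a real variable. Put
\begin{equation*}
V_1:=IK^2,\qquad V_3:=I^3,\qquad U:=\frac{12}{\pi^5}V_1-\frac{20}{\pi^3}V_3 .
\end{equation*}

\subsection{Rotating the Contour}

\begin{lemma}\label{lem:rotate}
We have
$$W_6(-1)=\int_0^\infty K^3U\,dt,\qquad W_6(1)=\fp\int_0^\infty\left(6K^3-\frac{10}{3}(K^3)''\right)U\,dt-\frac{240}{\pi^3}.$$
\end{lemma}

\begin{proof}
Let $H=H_0^{(1)}$. For $t>0$ we have $\bar H=2J_0-H$, and so
$$32J_0^6=\re\left(H^6+6H^5\bar H+15H^4\bar H^2+10H^3\bar H^3\right)=\re\left(12H^5J_0-60H^4J_0^2+80H^3J_0^3\right).$$
The expression in the last parentheses is $O(|t|^{-3})$ for large $|t|$ in the first quadrant. We may therefore rotate to the imaginary axis, where $H(it)=-2iK(t)/\pi$ and $J_0(it)=I(t)$. For $-1<s<2$ this gives
$$\int_0^\infty t^sJ_0^6\,dt=\cos\frac{\pi s}{2}\int_0^\infty t^sK^3U\,dt+\frac{30}{\pi^4}\sin\frac{\pi s}{2}\int_0^\infty t^sI^2K^4\,dt .$$
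Each integral continues meromorphically to the left, with poles only at odd integers. Taking $s=0$ and $s=-2$ and applying Lemma \ref{lem:moments}, we obtain the first formula and
\begin{equation}\label{eq:W61}
W_6(1)=\fp\int_0^\infty t^{-2}K^3U\,dt .
\end{equation}

Let $a\in\{1,3\}$ and $\Pi=K^3V_a$. Write $f_1\equiv f_2$ if the two functions have the same finite part integral over $(0,\infty)$. The functions $\Pi/t$, $\Pi'$, and $(K^3)'V_a$ vanish at infinity, and their expansions at $0$ contain only terms $t^{2k+1}\log^jt$. So their derivatives are $\equiv0$.

Now $\Pi$ is a product of six solutions of $u''+u'/t=u$. Their logarithmic derivatives are $\ell=K'/K$, taken $6-a$ times, and $\ell+\delta$, taken $a$ times, where $\delta=1/(tIK)$ by the Wronskian relation. Hence
\begin{align*}
\frac{\Pi}{t^2}\equiv\Pi''+\frac{\Pi'}{t}&=\Pi\left(6+30\ell^2+10a\,\ell\delta+a(a-1)\delta^2\right)\\
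&=6\Pi+\tfrac{10}{3}(K^3)'V_a'+a(a-1)\delta^2\Pi\\
&\equiv6\Pi-\tfrac{10}{3}(K^3)''V_a+a(a-1)\delta^2\Pi .
\end{align*}
The last term is $0$ for $a=1$ and $6IK/t^2$ for $a=3$. Continuing the Mellin transform
$$\int_0^\infty t^{s-1}IK\,dt=\frac{\G(\frac s2)^2\,\G(\frac{1-s}{2})}{4\sqrt\pi\,\G(1-\frac s2)}\qquad(0<s<1)$$
to $s=-1$ gives $\fp\int_0^\infty t^{-2}IK\,dt=2$. The second formula now follows from \eqref{eq:W61}.
\end{proof}

\subsection{Laplace Transforms and Modular Forms}
We recall the modular parametrization of Ap\'ery's differential equation; see \cite{Beukers} and \cite[Section 5.4]{Zagier}. The function $T$ in \eqref{eq:Tdef} maps the ray $\tau=iv$, $v>1/\sqrt6$, diffeomorphically onto $(0,(\sqrt2-1)^4)$. As functions of $T$, the three functions $\mathcal A$, $v\mathcal A$, $v^2\mathcal A$ form a basis of solutions of
\begin{equation}\label{eq:apery}
\Theta^3-T(2\Theta+1)(17\Theta^2+17\Theta+5)+T^2(\Theta+1)^3,\qquad\Theta=T\frac{d}{dT}.
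\end{equation}
On this ray put
$$x:=\frac12\left(w+\frac1w\right),\qquad G:=2w\mathcal A .$$
Then $x$ increases from $3$ to $\infty$ with $v$, and
\begin{equation}\label{eq:asymp}
G=x^{-1}\left(1+O(x^{-2})\right),\qquad \pi v=\log(2x)+O(x^{-2}).
\end{equation}
The definition \eqref{eq:gdef} of $g$ gives
\begin{equation}\label{eq:G2dx}
G^2\,dx=2\pi\,g(iv)\,dv .
\end{equation}

Let $d=w\,\frac{d}{dw}$ and $\partial=\frac{d}{dx}$. A function $y$ is annihilated by \eqref{eq:apery} exactly when $wy$ is annihilated by
$$w^{-2}(d-1)^3-2d(17d^2+3)+w^2(d+1)^3=2\left(w-w^{-1}\right)\mathcal L,$$
where
\begin{equation*}
\mathcal L:=(x^2-1)(x^2-9)\partial^3+(6x^3-30x)\partial^2+(7x^2-12)\partial+x .
\end{equation*}
So the solutions of $\mathcal L$ on $(3,\infty)$ are the functions $G\cdot p(v)$, with $p$ a polynomial of degree at most two.

\begin{remark}
The operator $\mathcal L$ is that of the Green function of the simple cubic lattice \cite{Joyce}. Its connection with Ap\'ery's equation goes back to Peters and Stienstra \cite{PS}.
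\end{remark}

Write $\widehat f(x)=\int_0^\infty e^{-xt}f(t)\,dt$. Since $K(t)=\int_1^\infty e^{-xt}(x^2-1)^{-1/2}\,dx$, convolution produces a nonnegative function $\omega$, supported on $[3,\infty)$, such that
\begin{equation}\label{eq:omega}
K(t)^3=\int_3^\infty e^{-xt}\omega(x)\,dx .
\end{equation}

\begin{lemma}\label{lem:laplace}
For $x>3$,
$$\widehat{V_3}=G,\qquad\widehat{V_1}=\pi^2\left(v^2+\tfrac16\right)G,\qquad\omega=3\pi^2\left(v^2-\tfrac16\right)G .$$
\end{lemma}

\begin{proof}
Let $\theta=t\frac{d}{dt}$. Every product of three solutions of $\theta^2u=t^2u$ is annihilated by
$$\theta^4-2t^2(5\theta^2+10\theta+6)+9t^4 .$$
The substitution $\theta\mapsto-\partial x$, $t^2\mapsto\partial^2$ turns this operator into $\partial\mathcal L$, because
$$\mathcal L=x(\partial x)^3-2\partial\left(5(x\partial)^2+1\right)+9\partial^3 .$$
This substitution describes the effect of $f\mapsto\widehat f$ on $V_1$ and $V_3$; there are no boundary terms, since the singularities at $0$ are only logarithmic. Hence $\mathcal L\widehat{V_a}$ is constant. It tends to $0$ as $x\to\infty$, because $x(\partial x)^3\widehat{V_a}=-x\,\widehat{\theta^3V_a}$ and $\theta^3V_a=O(t^2\log^2t)$ at $0$. So $\mathcal L\widehat{V_a}=0$. The same substitution describes the passage from $K^3$ to $\omega$, viewed as a distribution on $\R$. Thus $\mathcal L\omega$ is constant, and it is zero because $\omega$ vanishes for $x<3$.

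Each of the three functions is therefore $G$ times a polynomial in $v$ of degree at most two, which we identify using \eqref{eq:asymp}. At $t=0$ we have $I=1+O(t^2)$ and $K=\log(2e^{-\gamma}/t)+O(t^2\log t)$, where $\gamma$ is Euler's constant. Hence
$$x\widehat{V_3}(x)=1+o(1),\qquad x\widehat{V_1}(x)=\log^2(2x)+\frac{\pi^2}{6}+o(1)$$
as $x\to\infty$, which proves the first two formulas.

For the third, write $\omega=(p_2\pi^2v^2+p_1\pi v+p_0)G$. By \eqref{eq:omega},
$$\int_3^\infty(2x)^{-s}\omega(x)\,dx=\frac{2^{-s}}{\G(s)}\int_0^\infty t^{s-1}K^3\,dt\qquad(s>0).$$
Comparing the polar parts at $s=0$ gives
$$\frac{2p_2}{s^3}+\frac{p_1}{s^2}+\frac{p_0}{s}=\frac{6e^{-\gamma s}}{s^3\,\G(1+s)}+O(1)=\frac{6}{s^3}-\frac{\pi^2}{2s}+O(1).$$
So $(p_2,p_1,p_0)=(3,0,-\pi^2/2)$, as required.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:six}}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $Q(v)=(6v^2-1)(2v^2-3)$. Lemma \ref{lem:laplace} gives $\widehat U=6\pi^{-3}(2v^2-3)G$, and then \eqref{eq:G2dx} gives
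\begin{equation}\label{eq:density}
\omega(x)\widehat U(x)\,dx=6\,Q(v)\,g(iv)\,dv .
\end{equation}
An elementary integration shows that, for $n>0$,
\begin{equation}\label{eq:Psi}
\int_{1/\sqrt6}^\infty Q(v)e^{-\pi nv}\,dv=\frac{8}{3\sqrt6}\,\Psi\left(\frac{\pi n}{\sqrt6}\right).
\end{equation}
By Lemma \ref{lem:rotate}, \eqref{eq:omega}, and Tonelli's theorem applied to $V_1$ and $V_3$ separately, $W_6(-1)=\int_3^\infty\omega\widehat U\,dx$. The $q$-expansions in \eqref{eq:gdef} converge on the whole upper half-plane, so they may be integrated term by term. The formulas for $W_6(-1)$ now follow from \eqref{eq:density} and \eqref{eq:Psi}.

For $W_6(1)$ we must also match two finite parts. For $1<\re s<2$, Fubini's theorem gives
$$\int_0^\infty t^s(K^3)''U\,dt=\int_3^\infty x^2\omega(x)\,\widehat{t^sU}(x)\,dx .$$
On the right, the integral over $[3,4]$ is holomorphic for $-1<\re s<2$. For $x\geq4$ the integrand is $x^{-s}p_s(\log x)+O(x^{-2-\re s}\log^4x)$, locally uniformly in $s$, where $p_s$ is a polynomial of degree at most four whose coefficients are holomorphic for $\re s>-1$. Continuing both sides to $s=0$ shows that
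$$\fp\int_0^\infty(K^3)''U\,dt=\fp\int_3^\infty x^2\omega\widehat U\,dx .$$
Hence, by Lemma \ref{lem:rotate},
$$W_6(1)+\frac{240}{\pi^3}=\fp\int_3^\infty\left(6-\frac{10}{3}x^2\right)\omega\widehat U\,dx .$$
Since $36-20x^2=26-5T-5/T$, equations \eqref{eq:gdef} and \eqref{eq:density} turn the differential on the right into $Q(v)\sum_nb_ne^{-\pi nv}\,dv$. The terms with $n\geq1$ are evaluated by \eqref{eq:Psi}. The term with $n=-1$ has a primitive $e^{\pi v}Q_1(v)$, with $Q_1$ a polynomial. By \eqref{eq:asymp} this primitive is $x$ times a polynomial in $\log x$, plus $o(1)$, so it contributes nothing to the finite part at infinity. Only the lower endpoint remains, and its contribution is $b_{-1}$ times the right side of \eqref{eq:Psi} at $n=-1$. This completes the proof.
\end{proof}

\begin{example}
The four terms with $n\leq7$ already give $W_6(-1)\approx0.7065$, and the full sum is approximately $0.7064$. The second series gives $W_6(1)\approx2.194$, in agreement with the numerical value in \cite{BNSW}.
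\end{example}

\end{document}
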